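\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Aspherical neighborhoods on arithmetic surfaces:\\ Kummer towers and roots of unity}
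\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the ring of integers of the completion of any algebraic extension of~$\mQ_p$. We determine the full classes~$\mc$ of finite groups of order prime to~$p$ for which every $R$-scheme of finite type and relative dimension at most one has a basis of Zariski open sets of type $K(\pi,1)$ with respect to~$\mc$. No condition on singularities or ramification is needed. A condition on roots of unity is needed, even for \'etale neighborhoods: no point of an arithmetic surface over~$\mZ_p$ has a basis of \'etale neighborhoods whose prime-to-$p$ completions are aspherical.
\end{abstract}

\section{Introduction}

A smooth complex variety has a basis of Zariski open sets which are towers of fibrations in affine curves. Artin constructed them in~\cite{SGA4} because they are $K(\pi,1)$-spaces, so that their cohomology is that of their fundamental group. Friedlander~\cite{Fri73} found an analogue in positive characteristic, using \'etale neighborhoods and completing the homotopy type at a prime different from the characteristic.

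In mixed characteristic such towers are in general not available. Arithmetic curves were treated by Schmidt~\cite{Sch10}, and Achinger~\cite{Ach15} constructed neighborhoods on log smooth schemes whose \emph{generic fiber} is aspherical. For arithmetic surfaces over a $p$-adic base, the semistable case was studied by to~Baben~\cite{Bab11}. The strongest result known to us is due to H\"ubner \cite[Theorem~1.1]{Hub17}. Let $K$ be the completion of an algebraic extension of~$\mQ_p$ of finite ramification index. Let~$\mc$ be a full class of finite groups, that is, one closed under subgroups, quotients and extensions, and let~$L$ be the set of primes dividing the order of a group in~$\mc$. Suppose that $p\notin L$ and that $K(\mu_\ell)|K$ is a $\mc$-extension for almost all $\ell\in L$. H\"ubner proves that each geometric point of a normal arithmetic surface over~$\mO_K$ has a basis of \'etale neighborhoods which are $K(\pi,1)$ with respect to~$\mc$. If $\mu_\ell\subset K$ for all $\ell\in L$, she obtains Zariski neighborhoods \cite[Theorem~10.1]{Hub17}. Her thesis~\cite{Hub16} also considers global bases under additional assumptions.

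In this article we find out which of these hypotheses are needed. Let~$R$ be a henselian valuation ring with fraction field~$K$ and residue field~$k$, whose value group~$\Gamma$ is a nonzero subgroup of~$\mQ$. Put $B=\Spec R$, and assume that the primes in~$L$ are invertible in~$R$. By a \emph{relative curve} we mean a $B$-scheme of finite type whose fibers have dimension at most one. It need not be normal, reduced or flat. We call it \emph{very affine} if it admits a finite morphism to a torus~$\mG_{m,B}^N$. Write $k(\mc)$ for the maximal pro-$\mc$-extension of~$k$ and consider the condition
\begin{equation}\tag{G}
 \text{the order of $\Gal(k^{\mathrm{sep}}|k(\mc))$ is prime to every $\ell\in L$.}
\end{equation}
It holds for every~$\mc$ if~$k$ is separably closed or algebraic over a finite field. Our main result is the following.

\begin{theorem}\label{main}
 Assume \textup{(G)}. The following assertions are equivalent.
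 \begin{enumerate}[label=(\roman*)]
  \item For every $\ell\in L$ we have $\Gamma=\ell\Gamma$ or $\mu_\ell\subset k(\mc)$.
  \item Every very affine relative curve over~$B$ is $K(\pi,1)$ with respect to~$\mc$.
  \item Every point of every relative curve over~$B$ has a basis of Zariski neighborhoods which are $K(\pi,1)$ with respect to~$\mc$.
 \end{enumerate}
\end{theorem}

Adjoining finitely many roots of unity to~$R$, we obtain H\"ubner's theorem without normality and without any restriction on ramification.

\begin{corollary}\label{etale}
 Let~$K$ be the completion of an arbitrary algebraic extension of~$\mQ_p$, with $p\notin L$. Suppose that assertion~(i) holds over a finite unramified extension of~$K$. This is the case if $K(\mu_\ell)|K$ is a $\mc$-extension for almost all $\ell\in L$. Then every geometric point of every relative curve over~$\mO_K$ has a basis of \'etale neighborhoods which are $K(\pi,1)$ with respect to~$\mc$.
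\end{corollary}

In the original setting of~\cite{Hub17} the conclusion can be strengthened as well: \emph{all} sufficiently small affine \'etale neighborhoods are aspherical.

\begin{theorem}\label{allsmall}
 Suppose that~$R$ is an excellent discrete valuation ring, that~$k$ is algebraic over a finite field, and that $\mu_\ell\subset k(\mc)$ for all $\ell\in L$. If~$V$ is a normal, very affine relative curve, then every affine \'etale $V$-scheme is $K(\pi,1)$ with respect to~$\mc$.
\end{theorem}

For a single prime, no hypothesis on the residue field is required.

\begin{theorem}\label{oneprime}
 Let~$\mc$ be the class of finite $\ell$-groups, for a prime~$\ell$ invertible in~$R$, and let~$k$ be arbitrary. Every very affine relative curve becomes $K(\pi,1)$ with respect to~$\mc$ over a finite unramified extension of~$R$. In particular, every geometric point of every relative curve has a basis of \'etale neighborhoods of this type.
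\end{theorem}

One would like to dispense with the condition on roots of unity for all~$\mc$, at least for \'etale neighborhoods. This is impossible, already for the class of all groups of order prime to~$p$ over~$\mZ_p$.

\begin{theorem}\label{cofinite}
 Let~$K$ be the completion of an algebraic extension of~$\mQ_p$ of finite ramification index. Suppose that~$L$ contains almost all primes, but not~$p$. Let~$Y$ be an integral, flat $\mO_K$-scheme of finite type with $\dim Y_K=1$, and let~$\bar y$ be any geometric point of~$Y$. Then~$\bar y$ has a basis of \'etale neighborhoods which are $K(\pi,1)$ with respect to~$\mc$ if and only if $k(\mc)$ is algebraically closed. The condition remains necessary if $\dim Y_K>1$.
\end{theorem}

Finally, the base cannot be replaced by an arbitrary discrete valuation ring.

\begin{theorem}\label{nonhenselian}
 Let~$L$ be finite and nonempty, with $p\notin L$. No geometric point of the special fiber of~$\mA^1_{\mZ_{(p)}}$ has a basis of \'etale neighborhoods which are $K(\pi,1)$ with respect to~$\mc$.
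\end{theorem}

We do not decide whether the hypothesis of Corollary~\ref{etale} is necessary for every~$\mc$. Nor do we prove existence results in higher relative dimension or over global rings of integers.

Let us recall the notion of asphericity used here. A connected scheme is $K(\pi,1)$ with respect to~$\mc$ if the pro-$\mc$-completion of its \'etale homotopy type~\cite{AM69} has no higher homotopy groups. A \emph{$\mc$-covering} is a finite \'etale covering dominated by a Galois covering with group in~$\mc$. We use only the following criterion \cite[Proposition~1.2]{Hub17}, and we take it as the definition when~$R$ is not noetherian. For disconnected schemes it is applied to each component.

\begin{proposition}\label{criterion}
 A connected, locally noetherian scheme~$U$ is $K(\pi,1)$ with respect to~$\mc$ if and only if for every $\mc$-covering $U'\to U$, every $\ell\in L$ and every $q\ge2$, each class in $H^q(U',\mZ/\ell\mZ)$ is killed by a $\mc$-covering of~$U'$.
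\end{proposition}

The proof of Theorem~\ref{main} uses a single abelian tower. Let~$R$ be strictly henselian, let~$U$ be finite over~$\mG_m^N$, and let~$\tilde U$ be obtained by extracting all $\ell$-power roots of the~$N$ coordinates. The cohomology of~$\tilde U$ relative to its special fiber is a module over the Iwasawa algebra of the tower. Because~$U$ is affine, it has no relative cohomology above degree two (Section~\ref{models}), and so the module in degree two is divisible. Because the tower ramifies along the whole boundary, this module is annihilated by a nonzero element (Section~\ref{tower}). Hence it vanishes. Section~\ref{cartier} extends this to complements of Cartier divisors. Section~\ref{obstructions} contains the obstructions, and the theorems are deduced in Section~\ref{results}.

The idea of killing classes by extracting roots of functions supported on the boundary is central in~\cite{Hub17}. The passage to the Iwasawa algebra is modelled on the generic vanishing theorem of Gabber and Loeser~\cite{GL96} for tori over a field.

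\section{Setup and notation}\label{setup}

We keep $R,K,k,\Gamma,B$ as above, fix $\ell\in L$, and put $\Lambda=\mZ/\ell\mZ$. Sheaves are \'etale sheaves of $\Lambda$-modules. Neighborhoods are quasi-compact and separated. The absolute Galois group of a field~$F$ is~$G_F$. For a $B$-scheme~$U$ we write $j\colon U_K\to U$ and $i\colon U_s\to U$ for the two fibers. A relative curve has a noetherian underlying space. We use freely that the cohomology of quasi-compact, quasi-separated schemes commutes with filtered colimits of sheaves and with cofiltered limits along affine morphisms, and that $\mc$-coverings are stable under composition.

\begin{lemma}\label{basis}
 Every point~$y$ of a relative curve has a basis of very affine open neighborhoods.
\end{lemma}

\begin{proof}
 Let $\Spec A$ be a neighborhood of~$y$, and let $u_1,\dots,u_N$ generate the $R$-algebra~$A$. Replace~$u_a$ by $u_a+1$ if it vanishes at~$y$. Then $\Spec A[(u_1\cdots u_N)^{-1}]$ contains~$y$ and is a closed subscheme of~$\mG_m^N$.
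\end{proof}

For the rest of this section, $R$ is strictly henselian. By ramification theory, $G_K$ has a closed normal subgroup~$G'$ of order prime to~$\ell$ with
\begin{equation}\label{inertia}
 G_K/G'\cong\mZ_\ell\ \text{ if }\Gamma\ne\ell\Gamma,\qquad G_K=G'\ \text{ if }\Gamma=\ell\Gamma.
\end{equation}
In the first case $\Gamma\otimes\mZ_{(\ell)}\cong\mZ_{(\ell)}$, so no nonzero element of~$\Gamma$ is divisible by all powers of~$\ell$. The integral closure of~$R$ in an algebraic extension of~$K$ is again a strictly henselian valuation ring with value group in~$\mQ$. Finite extensions preserve each of the two cases in~\eqref{inertia}.

For a sheaf~$\cF$ on~$U_K$ we define the cohomology relative to the special fiber by
\[
 R\Gamma_!(U,\cF)=R\Gamma(U,j_!\cF),\qquad H^q_!(U,\cF)=H^q(U,j_!\cF).
\]
If $f\colon U'\to U$ is proper or integral and~$\cF$ is a sheaf on~$U'_K$, base change gives
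\begin{equation}\label{proper}
 R\Gamma_!(U',\cF)=R\Gamma_!(U,Rf_{K*}\cF).
\end{equation}
Let $K'|K$ be a normal algebraic extension with valuation ring~$R'$ and automorphism group~$H$. For a sheaf~$\cF$ on~$U_K$ there is a spectral sequence
\begin{equation}\label{descent}
 H^a(H,H^b_!(U_{R'},\cF))\Rightarrow H^{a+b}_!(U,\cF).
\end{equation}
Indeed, with $f\colon U_{R'}\to U$, the continuous cochain complex of~$H$ with values in $f_{K*}f_K^*\cF$ is a resolution of~$\cF$. We apply the exact functor~$j_!$ and then~\eqref{proper}.

Let~$U$ be affine and $x\in U(K)$. The image of $\mO(U)$ in~$K$ is~$R$ or~$K$, since~$R$ has rank one. As~$B$ is strictly local, \eqref{proper} shows that for a $G_K$-module~$M$
\begin{equation}\label{points}
 H^q_!(U,x_*M)=
 \begin{cases}
  0&\text{if }x\in U(R),\\
  H^q(K,M)&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{lemma}\label{devissage}
 Let~$U$ be an affine relative curve. After a finite normal extension of~$K$ there is a finite morphism $\nu\colon\coprod_a U_a\to U$ with the following properties. Each~$U_a$ is flat over~$B$, and its generic fiber is a smooth, geometrically connected curve. The kernel and cokernel of $\Lambda\to\nu_{K*}\Lambda$ are finite direct sums of sheaves $x_*\Lambda$ with $x\in U(K)$.
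\end{lemma}

\begin{proof}
 The normalizations of the one-dimensional components of $(U_{\bar K})_{\mathrm{red}}$ descend to a finite extension of~$K$. After enlarging it, the assertion on the kernel and cokernel holds. Let $\Spec A_a$ be one of these curves. Choose finitely many generators of~$A_a$ as an $\mO(U_K)$-module and multiply them by a nonzero element of~$R$ so that they become integral over~$\mO(U)$. Let~$U_a$ be the spectrum of the $\mO(U)$-subalgebra of~$A_a$ which they generate.
\end{proof}

\section{Semistable models}\label{models}

In this section~$R$ is strictly henselian. Let~$U$ be a flat affine relative curve whose generic fiber is a smooth, geometrically connected curve. Choose a closed immersion $(f_1,\dots,f_n)\colon U\to\mA^n_B$. Over~$\bar K$ the generic fiber has a smooth compactification~$C$, whose points at infinity we call \emph{punctures}. The map $C\to\mP^n_{\bar K}$, marked by the punctures, is a stable map. The stack of stable maps is proper and of finite presentation over~$\mZ$ \cite[Section~2]{AO01}. After a finite extension of~$K$ we therefore have a morphism
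\[
 h\colon X\to\mP^n_B
\]
extending it, where $X\to B$ is a flat projective curve with connected, geometrically reduced, nodal fibers, and the punctures extend to disjoint sections of the smooth locus. The points where these sections meet~$X_s$ are called \emph{marked}. Put
\[
 U^+=h^{-1}(\mA^n_B),\qquad Z=X_s-U^+_s,
\]
and let $\iota\colon U_K\to X_K$ be the inclusion. The morphism~$h$ induces a proper morphism $U^+\to U$ which is an isomorphism on generic fibers. All marked points lie in the closed set~$Z$.

\'Etale locally, $X$ is either~$\mA^1_B$ or the curve $xy=a$ with $0\ne a\in R$. Each irreducible component~$E$ of~$X_s$ defines a valuation~$v_E$ of the function field which extends the valuation~$v$ of~$K$ and has value group~$\Gamma$. The local description also yields the usual criterion for regularity:
\begin{equation}\label{regular}
 \parbox{0.84\textwidth}{a function which is regular on the generic fiber of a neighborhood of $z\in X_s$ is regular at~$z$ if it has nonnegative valuation along all components through~$z$.}
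\end{equation}

For a sheaf~$\cF$ on~$U_K$ let $P(\cF)=i^*Rj_*R\iota_*\cF$, a complex on~$X_s$. Proper base change gives $R\Gamma(U_K,\cF)=R\Gamma(X_s,P(\cF))$. From~\eqref{proper} and the triangle $j_!\cF\to Rj_*\cF\to i_*i^*Rj_*\cF$ on~$U^+$ we obtain
\begin{equation}\label{support}
 R\Gamma_!(U,\cF)=R\Gamma_Z(X_s,P(\cF)).
\end{equation}
The stalk of $P(\cF)$ at a closed point~$z$ is $R\Gamma(M_z,\cF)$, where
\[
 M_z=\Spec\mO^{\sh}_{X,z}\times_XU_K.
\]
We write $\bar M_z=M_z\otimes_K\bar K$.

\begin{lemma}\label{milnor}
 The scheme~$\bar M_z$ is connected, $\dim H^1(\bar M_z,\Lambda)\le1$, and $H^q(\bar M_z,\Lambda)=0$ for $q\ge2$.
\end{lemma}

\begin{proof}
 We may assume $K=\bar K$. At a smooth unmarked point this is local acyclicity of smooth morphisms. At a marked point we use in addition that $R^1\iota_*\Lambda$ has one-dimensional stalks at the punctures and that $R^q\iota_*\Lambda=0$ for $q\ge2$. At a node we may replace~$X$ by the projective closure of the conic $xy=a$. The cone of $\Lambda\to i^*Rj_*\Lambda$ is then supported at the node, and it is the cone of $R\Gamma(X_s,\Lambda)\to R\Gamma(\mP^1_K,\Lambda)$. This map is bijective in degrees at most one and is a surjection $\Lambda^2\to\Lambda$ in degree two.
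\end{proof}

\begin{lemma}\label{marked}
 Every connected component of~$Z$ contains a marked point.
\end{lemma}

\begin{proof}
 Suppose that~$Z_0$ is a connected component without marked points. Let~$m$ be the minimum of $v_E(f_b)$ over all~$b$ and all components~$E$ of~$X_s$ meeting~$Z_0$. If $m\ge0$, all~$f_b$ are regular along~$Z_0$ by~\eqref{regular}. Then $Z_0\subset U^+$, which is absurd. So $m<0$. Choose~$E$ and~$b$ attaining the minimum, and $a\in R$ with $v(a)=-m$. The generic point of~$E$ is not in~$U^+$, so $E\subset Z_0$. The function $af_b$ is regular along~$Z_0$ and is not identically zero on~$E$. As~$Z_0$ is proper and connected, $af_b$ vanishes nowhere on~$Z_0$.

 There is at least one marked point, so $Z_0\ne X_s$. Since~$X_s$ is connected, some component~$E'$ meets~$Z_0$ without being contained in it. Its generic point lies in~$U^+$. Hence $v_{E'}(af_b)>0$, and $af_b$ vanishes on $E'\cap Z_0$. This is a contradiction.
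\end{proof}

Over a discrete valuation ring, the following vanishing is a case of Gabber's affine Lefschetz theorem (see~\cite{Ill03}). We give a proof which also covers nondiscrete valuations.

\begin{proposition}\label{affine}
 Let~$U$ be any affine relative curve over the strictly henselian ring~$R$. The groups $H^q_!(U,\Lambda)$ are finite and vanish for $q\ge3$. If $\Gamma=\ell\Gamma$, they vanish for $q\ge2$.
\end{proposition}

\begin{proof}
 By~\eqref{inertia} and~\eqref{descent} we may assume $K=\bar K$, and must prove finiteness and vanishing for $q\ge2$. By~\eqref{points}, a sheaf $x_*\Lambda$ has relative cohomology only in degree zero. Lemma~\ref{devissage} thus reduces us to the situation above.

 The functor $\Psi=i^*Rj_*$ preserves constructibility and commutes with Verdier duality. This holds for separated schemes of finite presentation over any valuation ring with algebraically closed fraction field \cite[Theorem~1.7 and Section~4]{HS23}. By~\eqref{support}, the group $H^q_!(U,\Lambda)$ is therefore finite and dual to
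 \[
  H^{2-q}(Z,\Psi\iota_!\Lambda(1)).
 \]
 This vanishes for $q>2$. For $q=2$ it is, up to a twist, the group of sections over~$Z$ of $R^0\Psi\iota_!\Lambda$. The latter is a subsheaf of the constant sheaf $R^0\Psi\Lambda=\Lambda$, and its stalks at the marked points are zero. By Lemma~\ref{marked} it has no nonzero section over~$Z$.
\end{proof}

\section{Killing cohomology in the Kummer tower}\label{tower}

Let~$U$ be a relative curve with a finite morphism $u=(u_1,\dots,u_N)\colon U\to\mG_m^N$. Its \emph{Kummer tower} is
\[
 \tilde U=\varprojlim_n U_n,\qquad U_n=U\big[u_1^{1/\ell^n},\dots,u_N^{1/\ell^n}\big].
\]
The aim of this section is the following theorem.

\begin{theorem}\label{cdone}
 If the order of~$G_k$ is prime to~$\ell$, then $H^q(\tilde U,\cF)=0$ for all sheaves~$\cF$ on~$\tilde U$ and all $q\ge2$.
\end{theorem}

By the Hochschild--Serre spectral sequence we may and do assume that~$R$ is strictly henselian. Then $\tilde U\to U$ is a torsor under $G=\mZ_\ell(1)^N$. Put
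\[
 \Omega=\Lambda[[G]]\cong\Lambda[[T_1,\dots,T_N]].
\]
Let~$\cC$ be the direct image of~$\Lambda$ under $\tilde U\to U$. It is the sheaf of $\Omega$-modules associated with the module $C(G,\Lambda)$ of continuous functions, which is the Pontryagin dual of~$\Omega$. We use the same letter for the sheaf attached to any other $G$-torsor. The sheaf associated with a discrete $\Lambda[G]$-module is a filtered union of successive extensions of~$\Lambda$, because~$G$ is a pro-$\ell$-group.

Call an $\Omega$-module \emph{negligible} if it is annihilated by a nonzero element of~$\Omega$. As~$\Omega$ is a domain, this property is stable under submodules, quotients and extensions.

\begin{lemma}\label{field}
 Let~$F$ be the fraction field of a strictly henselian valuation ring in which~$\ell$ is invertible, with value group in~$\mQ$. Given a nontrivial $G$-torsor over~$F$, there is $\sigma\in G-\{1\}$ such that $\sigma-1$ annihilates $H^q(F,\cC\otimes M)$ for all~$q$ and all $G_F$-modules~$M$ of dimension at most one over~$\Lambda$.
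\end{lemma}

\begin{proof}
 With $G'\subset G_F$ as in~\eqref{inertia}, the torsor is given by a nontrivial homomorphism $G_F/G'\cong\mZ_\ell\to G$. Let~$\sigma$ be the image of a generator. The group~$\mZ_\ell$ acts trivially on~$M^{G'}$. So the only nonzero cohomology groups are the kernel and cokernel of $\sigma-1$ on $C(G,\Lambda)\otimes M^{G'}$.
\end{proof}

\begin{proposition}\label{negligible}
 If $\Gamma\ne\ell\Gamma$, then $H^q_!(U,\cC)$ is negligible for every~$q$.
\end{proposition}

\begin{proof}
 By~\eqref{descent} we may replace~$K$ by a finite normal extension. Let $x\in U(K)-U(R)$. Since~$u$ is finite, $u(x)\notin\mG_m^N(R)$. Thus some $u_a(x)$ has nonzero valuation, and it is not an $\ell^n$-th power for large~$n$. The torsor is therefore nontrivial at~$x$. By~\eqref{points} and Lemma~\ref{field}, the relative cohomology of $x_*\Lambda\otimes\cC$ is negligible for every $x\in U(K)$. Using Lemma~\ref{devissage}, we may assume that we are in the situation of Section~\ref{models}.

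 Put $P=P(\cC)$ and let $e\colon U^+_s\to X_s$ be the inclusion. In view of~\eqref{support} and the triangle
 \[
  R\Gamma_Z(X_s,P)\to R\Gamma(Z,P)\to R\Gamma(Z,Re_*e^*P),
 \]
 it suffices to show that each cohomology sheaf of~$P|_Z$ and of $(Re_*e^*P)|_Z$ is annihilated by a nonzero element of~$\Omega$. Whether a given element does so can be tested on the stalks at closed points. Let $z\in Z$ be a closed point.

 \emph{Step 1: the torsor is nontrivial on~$M_z$.} If all~$u_a$ were units at~$z$, then~$u$ would extend to an open subscheme $W\subset X$ containing~$U^+$ and~$z$. Being proper over~$\mG_m^N$, the dense open subscheme~$U^+$ would be closed in~$W$. This contradicts $z\notin U^+$. So some~$u_a$ is not a unit at~$z$. By~\eqref{regular}, either $v_E(u_a)\ne0$ for a component~$E$ through~$z$, or~$u_a$ has a zero or pole at a puncture specializing to~$z$. The valuation in question extends to the strict henselization with the same value group, namely~$\Gamma$ or~$\mZ$. Hence~$u_a$ is not an $\ell^n$-th power on~$M_z$ for large~$n$.

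 \emph{Step 2: the modules $H^q(M_z,\cC)$ are negligible.} We use the spectral sequence
 \[
  H^a(K,H^b(\bar M_z,\cC))\Rightarrow H^{a+b}(M_z,\cC).
 \]
 By Lemma~\ref{milnor}, $H^b(\bar M_z,\cC)=0$ for $b\ge2$, and the maximal pro-$\ell$-quotient~$\Delta$ of $\pi_1(\bar M_z)$ is procyclic. Suppose first that the torsor is nontrivial on~$\bar M_z$. Then $\Delta\cong\mZ_\ell$, and a generator maps to an element $\sigma\ne1$ of~$G$. For $b\le1$ the module $H^b(\bar M_z,\cC)=H^b(\Delta,C(G,\Lambda))$ is annihilated by $\sigma-1$. Suppose next that the torsor is trivial on the connected scheme~$\bar M_z$. Then it comes from a torsor over~$K$, which is nontrivial by Step~1. We have $H^b(\bar M_z,\cC)=C(G,\Lambda)\otimes H^b(\bar M_z,\Lambda)$, and Lemma~\ref{field} applies.

 \emph{Step 3: the annihilator can be chosen independently of~$z$.} Let~$E$ be a component of~$X_s$ contained in~$Z$. Choose $c_a\in K^\times$ with $v(c_a)=v_E(u_a)$. If $z\in E$ is unmarked and smooth on~$X_s$, then $u_a/c_a$ is a unit in $\mO^{\sh}_{X,z}$, so it has a compatible system of $\ell$-power roots. The torsor on~$M_z$ is then the pullback of the Kummer torsor of $(c_1,\dots,c_N)$ over~$K$. Thus Step~2 gives the same annihilator for all these points~$z$. Letting~$E$ vary, we have covered all but finitely many closed points of~$Z$. This settles the case of~$P|_Z$.

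 \emph{Step 4: the complex $(Re_*e^*P)|_Z$.} It is supported at finitely many points. Its stalk at~$z$ is $\bigoplus_\eta R\Gamma(\eta,P)$, where~$\eta$ runs over the generic points of those branches of $\Spec\mO^{\sh}_{X_s,z}$ which do not lie in~$Z$. Each branch is the spectrum of a strictly henselian discrete valuation ring. Near the image of~$\eta$ the scheme~$U^+$ is smooth over~$B$, and~$\cC$ is a union of locally constant sheaves on~$U^+$. Local acyclicity gives
 \[
  \mathcal H^b(P)|_\eta=\cC|_\eta\otimes H^b(K,\Lambda).
 \]
 As $U^+_s\to\mG^N_{m,k}$ is proper and $z\notin U^+$, the restriction of some~$u_a$ to the branch has a zero or a pole. The torsor is therefore nontrivial over~$\eta$, and we conclude by Lemma~\ref{field}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cdone}]
 We begin with $\cF=\Lambda$. We have $H^q(\tilde U,\Lambda)=H^q(U,\cC)$. Moreover $H^q(U_s,\cC)=0$ for $q\ge2$, since~$U_s$ is affine of dimension at most one over a separably closed field. So it suffices to prove that $H^q_!(U,\cC)=0$ for $q\ge2$. Proposition~\ref{affine} gives this unless $q=2$ and $\Gamma\ne\ell\Gamma$. In that case Proposition~\ref{negligible} provides $0\ne\theta\in\Omega$ annihilating $H^2_!(U,\cC)$. Multiplication by~$\theta$ is injective on~$\Omega$, hence surjective on~$\cC$. In the exact sequence
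 \[
  H^2_!(U,\cC)\xrightarrow{\ \theta\ }H^2_!(U,\cC)\to H^3_!(U,\ker\theta)
 \]
 the first map is zero, and the last group is zero by Proposition~\ref{affine}. Thus $H^2_!(U,\cC)=0$.

 Next, $H^q(W,\Lambda)=0$ for $q\ge2$ and every integral morphism $W\to\tilde U$. By a limit argument we may assume that $W=W_n\times_{U_n}\tilde U$ with~$W_n$ finite over~$U_n$. Then~$W$ is the Kummer tower of~$W_n$ for the finite morphism $(u_a^{1/\ell^n})_a\colon W_n\to\mG_m^N$, and the first case applies.

 Let $W\to\tilde U$ be finite, and let $e\colon S'\to W$ be an open immersion with closed complement~$D$. The affine scheme $W\amalg_DW$ obtained by gluing two copies of~$W$ along~$D$ is integral over~$\tilde U$. The direct image on~$W$ of its constant sheaf is $\Lambda\oplus e_!\Lambda$. It follows that
 \begin{equation}\label{shriek}
  H^q(W,e_!\Lambda)=0\qquad\text{for }q\ge2.
 \end{equation}

 The general case follows by the method of the trace. We may assume that~$\cF$ is constructible, and then that it is the extension by zero of a locally constant sheaf on a locally closed constructible subscheme~$S$. Using an $\ell$-Sylow subgroup, we find a finite \'etale $S'\to S$ of degree prime to~$\ell$ on which this sheaf is a successive extension of constant sheaves. It is a direct summand of the direct image of its pullback to~$S'$. By Zariski's main theorem, $S'$ is open in a finite $\tilde U$-scheme~$W$. The assertion now follows from~\eqref{shriek}.
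\end{proof}

\section{Complements of Cartier divisors}\label{cartier}

An affine open subscheme of a very affine scheme may have too few units to be very affine. We can make up for this by extracting roots of line bundles.

\begin{proposition}\label{complement}
 Suppose that~$R$ is a discrete valuation ring containing~$\mu_\ell$ and that the order of~$G_k$ is prime to~$\ell$. Let~$V$ be a very affine relative curve, $g$ a section of a line bundle~$\cL$ on~$V$, and $U\subset V$ the locus where~$g$ does not vanish. Then every class in $H^q(U,\Lambda)$, $q\ge2$, is killed by an $\ell$-covering of~$U$.
\end{proposition}

\begin{proof}
 Note that~$R$ contains all roots of unity of $\ell$-power order. Let~$\tilde V$ be a Kummer tower of~$V$. By Theorem~\ref{cdone} we have $H^2(\tilde V,\mu_\ell)=0$, so $\Pic(\tilde V)$ is $\ell$-divisible. Choose line bundles~$\cL_n$ on~$\tilde V$ with $\cL_0=\cL$ and isomorphisms $\cL_{n+1}^{\otimes\ell}\cong\cL_n$. The $\ell^n$-th roots of~$g$ in~$\cL_n$ form a $\mu_{\ell^n}$-torsor over $U\times_V\tilde V$. The limit~$\hat U$ of these torsors is a cofiltered limit of $\ell$-coverings of~$U$. We show that $H^q(\hat U,\Lambda)=0$ for $q\ge2$, using the Leray spectral sequence of $f\colon\hat U\to\tilde V$.

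 The stalk of $R^bf_*\Lambda$ at a geometric point above $z\in V$ is $H^b(A_\infty,\Lambda)$, where
 \[
  A=\mO^{\sh}_{V,z},\qquad A_\infty=A[g^{\pm1/\ell^\infty}],
 \]
 and~$g$ is viewed as a function by trivializing~$\cL$ near~$z$. By the proof of Lemma~\ref{basis}, $A$ is a filtered colimit of rings~$A_\alpha$ of \'etale neighborhoods, each generated over~$R$ by finitely many units. A class in $H^b(A_\infty,\Lambda)$ comes from some $A_\alpha[g^{\pm1/\ell^n}]$. The spectrum of this ring is very affine by means of those units together with~$g^{1/\ell^n}$. The morphism from $\Spec A_\infty$ factors through the corresponding Kummer tower, because~$A^\times$ is $\ell$-divisible. Theorem~\ref{cdone} thus shows that $R^bf_*\Lambda=0$ for $b\ge2$.

 We claim that $H^1(A_\infty,\Lambda)=0$ unless~$z$ is a closed point of~$V_s$. This is clear if $g(z)\ne0$. If $g(z)=0$ and~$z$ is not a closed point of~$V_s$, then $\dim A\le1$. Hence $A[1/g]_{\mathrm{red}}$ is a finite, possibly empty, product of strictly henselian discretely valued fields in which~$g$ has positive valuation. Adjoining the $\ell$-power roots of~$g$ makes their value groups $\ell$-divisible, and the claim follows from~\eqref{inertia}.

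 The direct image of $R^1f_*\Lambda$ on the noetherian scheme~$V$ is therefore a filtered union of sheaves supported on finite sets of closed points of~$V_s$. The residue fields of these points have absolute Galois groups of order prime to~$\ell$. So $H^a(\tilde V,R^1f_*\Lambda)=0$ for $a\ge1$. Finally, $H^a(\tilde V,f_*\Lambda)=0$ for $a\ge2$ by Theorem~\ref{cdone}.
\end{proof}

The next lemma is known. The argument is Artin's~\cite{Art62}; see~\cite{MB89} for arithmetic surfaces.

\begin{lemma}\label{qfactorial}
 Let~$A$ be an excellent, normal, two-dimensional local ring whose residue field is algebraic over~$\mF_p$. Then every Weil divisor~$D$ on $\Spec A$ has a nonzero principal multiple.
\end{lemma}

\begin{proof}
 We may assume that~$A$ is singular. Let~$X$ be a resolution of its singularity~\cite{Lip78}. The intersection matrix of the exceptional curves is negative definite. So there is a line bundle~$\cM$ on~$X$ which has degree zero on all exceptional curves and agrees with $\mO(mD)$ away from them, for some $m>0$. There is also an effective divisor~$E$ with support the closed fiber such that~$-E$ is relatively ample. Choose $n_0\ge1$ with $H^1(E,\mO_E(-nE))=0$ for $n\ge n_0$.

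 The restriction of~$\cM$ to~$E_{\mathrm{red}}$ has finite order, as it is defined over a finite field and has degree zero on every component. The kernel of $\Pic(n_0E)\to\Pic(E_{\mathrm{red}})$ is $p$-primary torsion. Hence some power~$\cM^{\otimes r}$ has a nowhere vanishing section on~$n_0E$. By the choice of~$n_0$ this section lifts to every~$nE$. The theorem on formal functions gives a section of~$\cM^{\otimes r}$ on~$X$ which does not vanish on~$E$, and hence vanishes nowhere. Thus $rmD$ is principal.
\end{proof}

\section{Classes that cannot be killed}\label{obstructions}

A Galois extension can be tamely ramified of index~$\ell$ only if its residue field contains~$\mu_\ell$. This is the source of our first obstruction. Put $M=\Lambda(-1)=\Hom(\mu_\ell,\Lambda)$.

\begin{lemma}\label{obstruction}
 Let~$U$ be a connected $B$-scheme of finite type, $t\in K^\times$, and $\beta\in H^1(U,M)$ a class whose restriction to~$U_s$ is zero. Let~$F$ be the residue field of a point of~$U_K$, and let~$w$ be a valuation of~$F$ extending that of~$K$, with residue field~$\kappa$. Assume that
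 \begin{enumerate}[label=(\alph*)]
  \item $w(t)\notin\ell\,w(F^\times)$,
  \item $\kappa(\mu_\ell)|\kappa$ is not a $\mc$-extension,
  \item $\beta|_F$ is unramified at~$w$ and its reduction in $H^1(\kappa,M)$ is nonzero.
 \end{enumerate}
 Then~$U$ is not $K(\pi,1)$ with respect to~$\mc$.
\end{lemma}

\begin{proof}
 The class~$\beta$ lifts to $H^1(U,j_!M)$. The Kummer class $(t)\in H^1(K,\mu_\ell)$ defines a morphism $j_!M\to j_!\Lambda[1]$. We obtain a class $\varphi\in H^2(U,\Lambda)$ whose restriction to~$F$ is $\pm\beta\cup(t)$. If~$\varphi$ is killed by a $\mc$-covering, then $\beta\cup(t)$ is killed by a Galois $\mc$-extension~$F'$ of the henselization of~$F$ at~$w$.

 This extension is tame, and its residue field~$\kappa'$ is a Galois $\mc$-extension of~$\kappa$. By~(b) we have $\mu_\ell\not\subset\kappa'$. Hence the ramification index is prime to~$\ell$, and~(a) holds over~$F'$. Also $H^0(\kappa',M)=0$, so $H^1(\kappa,M)\to H^1(\kappa',M)$ is injective and~(c) holds over~$F'$. Both (a) and~(c) persist over $F'(\mu_\ell)$, which is unramified of degree prime to~$\ell$ over~$F'$. Over this field~$\beta$ defines an unramified cyclic extension of degree~$\ell$. The equation $\beta\cup(t)=0$ says that~$t$ is a norm from this extension, contrary to~(a).
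\end{proof}

\begin{proposition}\label{zariski}
 Suppose that $\Gamma\ne\ell\Gamma$ and $\mu_\ell\not\subset k(\mc)$. There is an open subscheme $V\subset\mG_{m,B}$ containing the special fiber such that no nonempty open subscheme of~$V$ is $K(\pi,1)$ with respect to~$\mc$.
\end{proposition}

\begin{proof}
 Choose~$t$ in the maximal ideal of~$R$ with $v(t)\notin\ell\Gamma$. Let~$\zeta$ be a primitive $\ell$-th root of unity and $R'=R[\zeta]$. With~$x$ the coordinate of~$\mG_m$, put $b=1-t\zeta/x$. Let~$V$ be the locus where the norm of~$b$ from~$R'$ to~$R$ is invertible. Identify~$\mu_\ell$ with~$M$ over~$R'$, and let $\beta\in H^1(V,M)$ be the corestriction of the Kummer class of~$b$. It vanishes on~$V_s$, since $b=1$ on the special fiber.

 Let~$w$ be the Gauss valuation of $F=K(x)$ for the coordinate $y=x/t$. It has value group~$\Gamma$ and residue field~$k(y)$, so (a) and~(b) of Lemma~\ref{obstruction} hold. As $b=1-\zeta/y$, the class~$\beta$ is unramified at~$w$. Over $k(\zeta)(y)$ its reduction is the Kummer class of
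 \[
  \prod_{\gamma\in\Gal(k(\zeta)|k)}(1-\gamma(\zeta)/y)^{e_\gamma},
 \]
 with exponents~$e_\gamma$ prime to~$\ell$. This is not an $\ell$-th power, so~(c) holds. Every nonempty open subscheme of~$V$ has function field~$F$, and Lemma~\ref{obstruction} applies to it.
\end{proof}

This class disappears on an \'etale neighborhood containing~$\mu_\ell$. To rule out \'etale neighborhoods we need one scheme which carries such classes for infinitely many~$\ell$. They will come from an elliptic curve.

Fix an ordinary elliptic curve~$E$ over~$\mF_p$ and a root~$\alpha$ of the characteristic polynomial of its Frobenius. Put $a=\alpha/p^2$.

\begin{lemma}\label{chebotarev}
 Let~$\Sigma$ be a finite set of primes and $r\in\Sigma$. For every large~$n$ there are infinitely many primes~$\lambda$ of~$\mQ(\alpha)$ of degree one such that the order of~$a$ modulo~$\lambda$ has no prime factor in~$\Sigma$, while the order of~$p$ modulo~$\lambda$ is divisible by~$r^n$.
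\end{lemma}

\begin{proof}
 Since~$E$ is ordinary, $p$ splits in~$\mQ(\alpha)$. At the two primes above~$p$, the valuations of~$a$ are $-1,-2$ and those of~$p$ are $1,1$. So~$a$ and~$p$ are multiplicatively independent. For a finitely generated torsion-free subgroup~$A$ of rank~$d$ in the multiplicative group of a number field~$F$, the ratio $m^d/[F(\mu_m,A^{1/m}):F(\mu_m)]$ is bounded independently of~$m$ (see~\cite{PS19}).

 Let~$s$ be the product of the primes in~$\Sigma$ and $\mZ_s=\prod_{r'\in\Sigma}\mZ_{r'}$. Consider the extension of~$\mQ(\alpha)$ generated by all $s$-power roots of~$a$, $p$ and~$1$. The two Kummer cocycles and the cyclotomic character embed its Galois group into $\mZ_s^2\rtimes\mZ_s^\times$. By the statement just quoted, the image is open. For large~$n$ it therefore contains the open set of all $(x,y;\chi)$ with
 \[
  x\in s^{2n}\mZ_s,\qquad y\in s^n\mZ_s^\times,\qquad\chi\in1+s^{2n}\mZ_s^\times.
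 \]
 By Chebotarev's theorem, infinitely many primes~$\lambda$ of degree one have a Frobenius element in this set. For such~$\lambda$, the multiplicative group of the residue field has order~$s^{2n}$ times an integer prime to~$s$. In this group~$a$ is an $s^{2n}$-th power and~$p$ is not an $r^{n+1}$-th power. The assertion follows.
\end{proof}

\begin{proposition}\label{noetale}
 Let $K$ and $L$ be as in Theorem~\ref{cofinite}, and suppose that $k(\mc)$ is not algebraically closed. Let~$Y$ be an integral, flat $\mO_K$-scheme of finite type with $\dim Y_K\ge1$. Every geometric point~$\bar y$ of~$Y$ has an \'etale neighborhood~$V$ such that no nonempty \'etale $V$-scheme of finite type is $K(\pi,1)$ with respect to~$\mc$.
\end{proposition}

\begin{proof}
 Lift~$E$ to an elliptic curve~$\mathcal E$ over~$\mZ_p$. Choose an affine open neighborhood $\mathcal E^\circ\subset\mathcal E$ of the origin of~$E$ and an \'etale morphism $z\colon\mathcal E^\circ\to\mA^1_{\mZ_p}$ whose only zero on the special fiber is the origin. The image of~$z$ contains the zero section and all but finitely many points of the generic fiber. We may assume that~$Y$ is affine. Take $f\in\mO(Y)$ transcendental over~$K$. For suitable $c\ge1$ the morphism $p^cf\colon Y\to\mA^1_{\mZ_p}$ sends~$\bar y$ into the image of~$z$. Then
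 \[
  V=Y\times_{\mA^1_{\mZ_p}}\mathcal E^\circ
 \]
 is an \'etale neighborhood of~$\bar y$. The morphism $V\to\mathcal E$ maps~$V_s$ to the origin of~$E$.

 Let~$U$ be a connected \'etale $V$-scheme of finite type, and~$F$ the residue field at a generic point of~$U$. It is a finite extension of a rational function field $K(\mathcal E)(y_1,\dots,y_d)$, with $d\ge0$. The special fiber of~$\mathcal E_R$ defines a discrete valuation of~$K(\mathcal E)$. Take its Gauss extension, and extend this to a valuation~$w$ of~$F$, normalized to have value group~$\mZ$. The residue field~$\kappa$ of~$w$ has finite degree~$\delta$ over $k(E)(y_1,\dots,y_d)$, and its constant field~$k_1$ is finite over~$k$.

 Let~$\Sigma$ be the finite set of primes outside~$L$. Since $k(\mc)$ is not algebraically closed, there is $r\in\Sigma$ whose exponent in the supernatural number $[k:\mF_p]$ is finite. Choose~$n$ larger than the exponent of~$r$ in $[k_1:\mF_p]$ and large enough for Lemma~\ref{chebotarev}. Choose~$\lambda$ as in that lemma, with residue characteristic $\ell\in L$ larger than~$\delta$ and~$w(p)$. We use this prime~$\ell$ for the rest of the proof. Let~$m$ be the order of~$a$ modulo~$\lambda$. All prime factors of~$m$ lie in~$L$.

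 The arithmetic Frobenius has the eigenvalue~$a$ modulo~$\lambda$ on
 \[
  H^1(E_{\bar\mF_p},M)=E[\ell](-2).
 \]
 So there is a class in $H^1(E_{\mF_{p^m}},M)$ which is nonzero over~$\bar\mF_p$. Subtracting a constant class, we make it vanish at the origin. By proper base change it lifts to a class on~$\mathcal E$ over the Witt ring $W(\mF_{p^m})$. Let~$\beta$ be its pullback to a connected component~$U'$ of $U\otimes_{\mZ_p}W(\mF_{p^m})$. Then $U'\to U$ is a $\mc$-covering, and $\beta$ vanishes on~$U'_s$.

 Choose a point of~$U'$ above $\Spec F$ and extend~$w$ to its residue field. The extension is unramified with residue field $\kappa'=\kappa\mF_{p^m}$. We check the conditions of Lemma~\ref{obstruction} with $t=p$. Condition~(a) holds since $0<w(p)<\ell$. The degree $[\mF_p(\mu_\ell):\mF_p]$ is divisible by~$r^n$, and $r\nmid m$. Hence~$r$ divides $[\kappa'(\mu_\ell):\kappa']$, which gives~(b). The class~$\beta$ is unramified. Its reduction comes from a class which is nonzero over $\bar\mF_p(E)(y_1,\dots,y_d)$, and $\kappa\bar\mF_p$ has degree at most $\delta<\ell$ over this field. This gives~(c). Thus~$U'$ is not $K(\pi,1)$ with respect to~$\mc$, and neither is~$U$.
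\end{proof}

Over~$\mZ_{(p)}$ the obstruction is of a different kind. It is the class of a vertical divisor.

\begin{proposition}\label{localization}
 Let~$L$ be finite, $p\notin L$ and $\ell\in L$. Put $V=\Spec\mZ_{(p)}[\mu_\ell][x,(1+px)^{-1}]$. If~$U$ is a connected, separated \'etale $V$-scheme of finite type with nonempty special fiber, then~$U$ is not $K(\pi,1)$ with respect to~$\mc$.
\end{proposition}

\begin{proof}
 The smooth curve~$U_\mQ$ is geometrically connected over a number field~$K_0$ containing~$\mu_\ell$. Let~$\Pi$ be the maximal pro-$\mc$-quotient of $\pi_1(U_\mQ)$, and let $N\subset\Pi$ be the image of the geometric fundamental group. Let~$U^{\mc}$ be the universal pro-$\mc$-covering of~$U$. The group~$\Pi$ surjects onto $\Gal(U^{\mc}|U)$. If~$H$ is the kernel, then $H^1(U^{\mc}_\mQ,\mu_\ell)=\Hom(H,\mu_\ell)$.

 The unit $1+px$ is not constant. So for some~$n$ it is not an $\ell^n$-th power in the geometric function field. Let $z\in\mO(U^{\mc})$ be an $\ell^n$-th root of it, and choose $\tau\in N$ with $\tau z\ne z$.

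 Choose a prime number $q\equiv1\bmod p$ outside~$L$ and unramified in~$K_0$ such that, over the strict henselization~$\mO$ of~$\mO_{K_0}$ at a prime above~$q$, the curve~$U_\mQ$ extends to the complement of an \'etale divisor in a smooth proper curve. Only the congruence excludes infinitely many primes. Let $\rho\in\mO(U^{\mc})$ be an $\ell$-th root of~$q$. An $\mO$-point of the model gives an action of the inertia group at~$q$ on the prime-to-$q$ geometric fundamental group. This action is trivial by the specialization theorem \cite[Exp.~XIII, Section~2]{SGA1}. Since~$q$ is a uniformizer of~$\mO$, we obtain $\sigma\in\Pi$ which centralizes~$N$ and satisfies $\sigma\rho\ne\rho$.

 For any $\psi\in\Hom(H,\mu_\ell)$ the character $(\sigma-1)\psi$ vanishes on $H\cap N$. Both~$H$ and~$N$ are normal, so $[\tau,H]\subset H\cap N$. Therefore
 \begin{equation}\label{relation}
  (\tau-1)(\sigma-1)\psi=0.
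 \end{equation}

 On the special fiber of~$U^{\mc}$ we have $z^{\ell^n}=\rho^\ell=1$. After multiplying~$z$ and~$\rho$ by roots of unity, the equations $z=\rho=1$ define a nonempty open and closed subscheme~$D$ of the special fiber. Since $\tau z\ne z$, $\tau\rho=\rho$ and $\sigma\rho\ne\rho$, the translates $\tau D$, $\sigma D$ and $\tau\sigma D$ are disjoint from~$D$. As~$U$ is smooth over~$\mZ_{(p)}$, the subscheme~$D$ is a reduced Cartier divisor.

 Suppose that~$U$ is $K(\pi,1)$ with respect to~$\mc$. Then $H^2(U^{\mc},\mu_\ell)=0$, so $\mO(D)$ has an $\ell$-th root. The $\ell$-th roots of the canonical section define a class $\psi\in H^1(U^{\mc}_\mQ,\mu_\ell)$ which is ramified exactly along~$D$. Then $(\tau-1)(\sigma-1)\psi$ is ramified along~$D$, contrary to~\eqref{relation}.
\end{proof}

\section{The main results}\label{results}

Let $R(\mc)$ be the unramified extension of~$R$ with residue field~$k(\mc)$. It is a henselian valuation ring with value group~$\Gamma$, and its spectrum is a limit of $\mc$-coverings of~$B$.

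\begin{proof}[Proof of Theorem~\ref{main}]
 Assume~(i), and let~$U$ be a very affine relative curve. A $\mc$-covering of~$U$ is again very affine. By Proposition~\ref{criterion} it therefore suffices to kill a class in $H^q(U,\Lambda)$, where $q\ge2$ and $\ell\in L$. We may replace~$R$ by~$R(\mc)$. By~(G), the order of~$G_k$ is then prime to~$\ell$. If $\Gamma=\ell\Gamma$, then $H^q(U,\Lambda)$ injects into $H^q(U_{R^{\sh}},\Lambda)$. The latter vanishes by Proposition~\ref{affine} and the corresponding vanishing on the affine special fiber. Otherwise~$R$ contains~$\mu_\ell$, and hence all roots of unity of $\ell$-power order. The Kummer tower is then a limit of $\mc$-coverings, and it kills the class by Theorem~\ref{cdone}. This proves~(ii).

 Assertion~(ii) implies~(iii) by Lemma~\ref{basis}, and~(iii) implies~(i) by Proposition~\ref{zariski}.
\end{proof}

Corollary~\ref{etale} follows by applying Theorem~\ref{main} over the finite unramified extension in question.

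\begin{proof}[Proof of Theorem~\ref{allsmall}]
 Let~$U$ be affine and \'etale over~$V$. The same holds for each $\mc$-covering of~$U$, so it suffices to kill the classes in $H^q(U,\Lambda)$ for $q\ge2$ and $\ell\in L$. The normalization~$V'$ of~$V$ in~$U$ is finite over~$V$, hence very affine. It contains~$U$ as a dense open subscheme. As~$U$ is affine, $V'-U$ is empty or of pure codimension one. The two-dimensional local rings of~$V'$ are at closed points of the special fiber. By Lemma~\ref{qfactorial}, $V'-U$ is therefore the support of an effective Cartier divisor. We conclude by applying Proposition~\ref{complement} over the discrete valuation ring~$R(\mc)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oneprime}]
 Let~$U$ be very affine and put $U^{\sh}=U_{R^{\sh}}$. By Proposition~\ref{affine}, the group $H^1(U^{\sh},\Lambda)$ is finite. After a finite unramified extension and passage to a connected component, we may assume that $\mu_\ell\subset R$, that~$U^{\sh}$ is connected, and that~$G_k$ acts trivially on $H^1(U^{\sh},\Lambda)$. Let~$\Pi$ be the maximal pro-$\ell$-quotient of $\pi_1(U^{\sh})$. It is finitely generated, and $\pi_1(U)$ has a quotient~$\Pi'$ which fits into an exact sequence
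 \[
  1\to\Pi\to\Pi'\to G_k\to1.
 \]

 We claim that this sequence splits after a further finite unramified extension. Let~$F$ be the residue field of a closed point of one of the fibers of~$U$. We can arrange that $G_F\to G_k$ is surjective. If the point lies in the special fiber, or if $\Gamma=\ell\Gamma$, the kernel has order prime to~$\ell$. In the remaining case we adjoin to~$F$ a compatible system of $\ell$-power roots of an element whose valuation is not divisible by~$\ell$. This extension is totally ramified, so $G_F\to G_k$ is still surjective, and its kernel now has order prime to~$\ell$. In all cases $G_F\to\Pi'$ factors through~$G_k$, which proves the claim.

 Thus $\Pi'=\Pi\rtimes G_k$. The group~$G_k$ acts trivially on the Frattini quotient of~$\Pi$, so it acts on~$\Pi$ through a pro-$\ell$-group. Hence $\Pi\rtimes\Gal(k(\mc)|k)$ is a pro-$\ell$-quotient of~$\pi_1(U)$. Let~$U'$ be the corresponding covering. It is an $R(\mc)$-scheme whose base change to~$R^{\sh}$ is the universal pro-$\ell$-covering of~$U^{\sh}$. That covering has no higher cohomology with coefficients in~$\Lambda$, by Theorem~\ref{main}. It follows that
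 \[
  H^q(U',\Lambda)=H^q(k(\mc),\Lambda).
 \]
 The field $k(\mc)$ contains~$\mu_\ell$, and its multiplicative group is $\ell$-divisible. By the norm residue theorem of Rost and Voevodsky~\cite{Voe11}, its cohomology ring with coefficients in~$\Lambda$ is generated in degree one. So these groups vanish for $q\ge1$. Hence~$U'$ is the universal pro-$\ell$-covering, and~$U$ is $K(\pi,1)$ with respect to~$\mc$. The assertion on neighborhoods follows from Lemma~\ref{basis}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{cofinite} and~\ref{nonhenselian}]
 If $k(\mc)$ is algebraically closed, assertion~(i) of Theorem~\ref{main} holds, and a relative curve even has a basis of aspherical Zariski open sets. If it is not, Proposition~\ref{noetale} applies in every positive relative dimension. This proves Theorem~\ref{cofinite}. The scheme~$V$ of Proposition~\ref{localization} is an \'etale neighborhood of every geometric point of the special fiber of~$\mA^1_{\mZ_{(p)}}$, which proves Theorem~\ref{nonhenselian}.
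\end{proof}

\end{document}
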